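\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\title{Truthful Assignment without Money\\ when Values Are Private}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study welfare maximization without payments when agents have arbitrary private valuations. The mechanism may leave any agent unserved. Once it has chosen an outcome, it can detect whether an agent \emph{overstated} her value for that outcome. Understatements, and lies about other outcomes, go unnoticed. This setting contains both the private graph model of Dughmi and Ghosh and the combinatorial auctions with verification of Fotakis, Krysta and Ventre.

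We show that such verification replaces money at the cost of a factor of $4$, in every multi-parameter domain that is closed under scaling. Any truthful $\alpha$-approximate mechanism with payments can be turned into a truthful-in-expectation $4\alpha$-approximate mechanism without payments. If the original mechanism is universally truthful, the only sanction needed is that an agent who is caught loses her allocation. Starting from VCG gives a $4$-approximation for every problem of this kind. For general combinatorial auctions, the previous guarantees grew with the number of goods or of desired bundles, even with unbounded computation.

The reduction is black-box and, for an arbitrarily small further loss, efficient. We obtain a polynomial-time $(8+\epsilon)$-approximation for generalized assignment with private values, and a $\mathrm{poly}(\log\log m)$-approximation for subadditive auctions of $m$ goods. We also show that a loss of $4-2\sqrt2$ is unavoidable, already for matching.
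\end{abstract}

\section{Introduction}\label{sec:intro}

Payments are the main tool for making a welfare-maximizing algorithm truthful. They are often unavailable, for instance when an organization assigns tasks, computing time or licenses. The agenda of approximate mechanism design without money \cite{PT} asks how much welfare must then be given up.

Without further assumptions, almost all of it must. Dughmi and Ghosh \cite{DG} observe that for a single item and $n$ agents with private values, no truthful mechanism beats the ratio $n$ of a uniform lottery. They therefore make the values public. In their \emph{private graph model} for the generalized assignment problem (GAP), a job knows privately only which machines it can use. Constant approximations are known in this model \cite{CGL} and in several related ones \cite{CKKM}. However, the designer must know in advance the value of every possible assignment.

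In this paper the values are private again. We keep only a weak form of the motivation given in \cite{DG}, namely that an assignment can be checked once it is made. An agent who claimed a value for the outcome she receives must be able to back up the claim. A firm that wins a license can be asked to show the stock it declared, but nobody can tell whether it has more. This is the verification model of \cite{KV}, studied without money by Fotakis, Krysta and Ventre \cite{FKV}. They proved that verification and money are interchangeable for single-minded bidders. For general bidders they obtained ratios that grow with the size of the auction, against a lower bound of $1.09$ for truthfulness in expectation.

Why is it not enough to rule out overbidding? Suppose job $1$ has value $2$ for machine $H$ and value $1.1$ for machine $L$, while job $2$ has value $1$ for $H$ only. The optimal matching sends job $1$ to $L$. If job $1$ understates its value for $L$, it gets $H$, and the check on $H$ finds nothing wrong. We could imitate the VCG payments by canceling each assignment with probability equal to its price divided by its reported value. But then two identical agents competing for one item both get nothing. The difficulty is to discourage understatement without wasting most of the welfare when competition is strong.

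\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, is a reduction from mechanism design without money to mechanism design with money. It applies to any problem in which agents can be left unserved and valuations can be scaled down. We consider two sanctions. Under \emph{forfeiture}, an agent who is caught loses her allocation and suffers nothing else. Under \emph{strict verification}, the convention of \cite{FKV}, agents will not risk being caught. Let $M$ be an $\alpha$-approximate mechanism with money.
\begin{itemize}
\item If $M$ is universally truthful, we obtain a $4\alpha$-approximate mechanism without money that is truthful in expectation under forfeiture.
\item If $M$ is truthful in expectation, we obtain the same guarantee under strict verification.
\end{itemize}
In particular, VCG yields a $4$-approximation for every such problem, with no assumption on the feasibility constraint or on the form of the valuations.

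The mechanism is short. It multiplies each bid by an independent uniform number in $(0,1]$ and runs $M$. It then keeps each agent with a probability given by a ratio of two of her utilities in $M$. We show in \S\ref{sec:reduction} that this ratio makes the agent face a quadratic scoring rule.

In \S\ref{sec:poly} we implement the reduction with $2n+1$ evaluations of $M$, and derive the polynomial-time mechanisms of Table~\ref{tab:results}. Appendix~\ref{app:sampling} treats the case in which we can only sample outcomes of $M$. In \S\ref{sec:lb} we prove a lower bound of $4-2\sqrt2\approx1.17$ for matching, where money achieves ratio $1$. The worst-case cost of replacing money by verification is thus a constant strictly larger than $1$. We do not determine this constant. All our mechanisms are randomized and rely on risk neutrality.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
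\hline
{\bf Problem (private values)} & {\bf Ratio} & {\bf Sanction} & {\bf Time}\\
\hline
Any problem with exclusion & $4$ & forfeiture & exact solver\\
GAP & $8+\epsilon$ & strict & polynomial\\
Auctions, $B$ copies of each good & $O(m^{1/(B+1)})$ & strict & polynomial\\
Submodular or XOS auctions & $O((\log\log m)^2)$ & forfeiture & polynomial\\
Subadditive auctions & $O((\log\log m)^3)$ & forfeiture & polynomial\\
\hline
\end{tabular}
\caption{Truthful-in-expectation mechanisms without money. The last three rows use value and demand queries, and $m$ is the number of goods.}
\label{tab:results}
\end{table}

\subsection{Related Work}

For the GAP in the private graph model, Dughmi and Ghosh \cite{DG} gave an $O(\log n)$-approximation. Chen, Gravin and Lu \cite{CGL} improved this to a constant, with a universally truthful mechanism. Colini-Baldeschi et al.\ \cite{CKST} added predictions to the model. Recently, Cembrano et al.\ \cite{CKKM} considered agents who can withhold items, and obtained ratio $6.018$ for $2$-exchange systems and a logarithmic ratio for the GAP when agents own several jobs. In all these papers an agent can hide an option but cannot misstate its value.

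Mechanism design with partially verifiable reports goes back to Green and Laffont \cite{GL}. The work closest to ours is that of Fotakis, Krysta and Ventre \cite{FKV}. For auctions of $m$ goods they give a deterministic $\min\{m,d+1\}$-approximation for bundles of size at most $d$, a randomized $O(\sqrt m)$-approximation, and an exponential-time $k$-approximation for $k$-minded bidders. With $B$ copies of each good they obtain $O(m^{1/(B+1)}\log(Bm))$. Their mechanisms are universally truthful, which is stronger than what we prove. To our knowledge, no constant ratio was known for general bidders, even under truthfulness in expectation and without a time bound. Ceppi, Kash and Frongillo \cite{CKF} ask how much verification is needed to implement a given allocation rule \emph{exactly}; we fix the verification and change the rule. Fotakis, Tzamos and Zampetakis \cite{FTZ} obtain near-optimal welfare from a stronger oracle, which detects any misreport by the few agents it is applied to.

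Several of our tools are borrowed. Babaioff, Kleinberg and Slivkins \cite{BKS} rescale multi-parameter bids at random in order to compute payments. The integral identity behind their work and ours is that of Myerson \cite{Myerson}. Discarding allocations to repair incentives appears in \cite{DG}, in the partial allocation mechanism of Cole, Gkatzelis and Goel \cite{CGG}, and in \cite{CKKM}. It resembles money burning, which without verification loses a logarithmic factor even for one item \cite{HR}. The quadratic scoring rule is due to Brier \cite{Brier}. Our contribution is the cancellation rule that links these tools, and its analysis.

\section{Model}

\subsection{Welfare Problems with Exclusion}

There are $n$ agents and a finite set $\Omega$ of outcomes. Agent $i$ has a private valuation $v_i:\Omega\to\mathbb{R}_{\ge0}$ from a public domain $\V_i$. We write $\OPT(v)=\max_{\omega}\sum_i v_i(\omega)$. A mechanism is \emph{$\alpha$-approximate} if, on every truthful profile $v$, its expected welfare is at least $\OPT(v)/\alpha$. We make two assumptions.
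\begin{itemize}
\item \emph{Scaling.} If $w\in\V_i$ and $s\in[0,1]$, then $sw\in\V_i$.
\item \emph{Exclusion.} Any outcome $\omega$ can be carried out with any set of agents excluded. Excluded agents get value $0$, and every other agent $i$ gets $v_i(\omega)$. The result is again an outcome.
\end{itemize}
In the GAP, job $i$ has a public size $s_{ij}$ and a private value $v_{ij}\ge0$ on machine $j$. An outcome is a partial assignment that respects the public machine capacities. Exclusion means leaving a job unassigned. Combinatorial auctions, packing problems and excludable public projects fit in the same way.

For a distribution $X$ over outcomes, $w[X]$ denotes the expectation of $w$ under $X$. All mechanisms are assumed to be measurable.

\subsection{Truthfulness with Money}

A mechanism with money maps bids $b=(b_1,\dots,b_n)$ to a distribution $X(b)$ over outcomes and to expected payments $p_i(b)$. It is \emph{truthful in expectation} if $b_i=v_i$ maximizes $v_i[X(b)]-p_i(b)$, for all $i$, $v_i$ and $b_{-i}$. It is \emph{universally truthful} if it is a distribution over deterministic truthful mechanisms.

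We may subtract $p_i(0,b_{-i})$ from $p_i(b)$, so we assume that the zero bid pays nothing. Truthfulness for the zero valuation then shows that payments are nonnegative. Since any agent can bid zero, truthful utilities are nonnegative as well.

\subsection{The Verification Model}

A mechanism without money receives bids $b$, selects an outcome $\omega$, and decides which agents to keep. Each kept agent is then inspected. She \emph{passes} if $b_i(\omega)\le v_i(\omega)$ and is excluded otherwise. Her utility is $v_i(\omega)$ if she is kept and passes, and $0$ otherwise.

\begin{definition}
A mechanism without money is \emph{truthful in expectation under forfeiture} if, for all $i$, $v_i$ and $b_{-i}$, no bid gives agent $i$ a higher expected utility than $v_i$. It is \emph{truthful in expectation under strict verification} if this holds for all bids with which she fails inspection with probability zero.
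\end{definition}

The first notion implies the second. The second corresponds to \cite{FKV}, where being caught is infinitely costly. Forfeiture extends the private graph model. There, each value is either a public number or $0$, and a job assigned along an edge that it invented gets nothing. So no inspection is needed in that special case.

\section{Matching}

Matching is the GAP with unit sizes and capacities. We use it to illustrate the mechanism and to show that some loss is necessary.

\subsection{Warmup: One Job Facing Prices}

Suppose that the other bids leave a job facing VCG prices $1$ for machine $H$ and $0$ for machine $L$. Its values are $2$ and $1$. We multiply its bid by a uniform $s\in(0,1]$ and give it the machine it would then buy, free of charge.

A truthful job gets $L$ for all $s<1$, so its utility is $1$. If it reports a tiny positive value $\beta$ for $L$, it gets $H$ about half of the time and $L$ otherwise. Its utility rises to about $3/2$. Random scaling alone therefore rewards understatement.

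Now let $g(s)$ be the job's reported utility when all prices are divided by $s$, and keep the job with probability $g(s)/g(1)$. For the truthful bid, $g(s)=\max\{1,2-1/s\}=1$, so nothing is canceled. For the false bid, $g(s)=\max\{\beta,2-1/s\}$ and $g(1)=1$. Machine $L$ is kept only with probability $\beta$. As $\beta\to0$, the utility tends to $2\int_{1/2}^1(2-1/s)\,ds\approx0.61$, and the lie no longer pays. In \S\ref{sec:reduction} we prove that this rule works against every lie and every menu of prices.

\subsection{A Lower Bound}\label{sec:lb}

\begin{theorem}\label{thm:lb}
For matching with private values, no mechanism without money that is truthful in expectation under strict verification has approximation ratio below $4-2\sqrt2$.
\end{theorem}

\begin{proof}
Fix $z\in(0,1)$. There are $n$ jobs and $\lceil zn\rceil$ shared machines, each worth $2$ to every job. Each job also has a personal machine, worth $\theta$ to it and $0$ to the others. The values $\theta$ are independent. Each equals $0$ with probability $z$, and otherwise has density $1/2$ on $[2z,2]$.

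Fix a job, and average over the other jobs, who bid truthfully. Let $y(\theta)$ and $x(\theta)$ be the probabilities that it receives a shared machine and its personal machine when it reports $\theta$. Its truthful utility is $U(\theta)=2y(\theta)+\theta x(\theta)\le2$. Understatements always pass, so
\[
U(\theta)\ge U(\theta')+(\theta-\theta')\,x(\theta')\qquad\text{for }\theta\ge\theta'.
\]
Hence $U$ is nondecreasing and $U'\ge x$ almost everywhere. The nondecreasing function $\theta U(\theta)$ therefore has derivative at least $U+\theta x=2(U-y)$ almost everywhere. Using $U(2z)\ge U(0)=2(U(0)-y(0))$, we get
\[
4\ \ge\ 2U(2)\ \ge\ 2z\,U(2z)+2\int_{2z}^2(U-y)\,d\theta\ \ge\ 4\,\Ex[U(\theta)-y(\theta)].
\]
So $\Ex[U]\le1+\Ex[y]$. Summing over the jobs, the expected welfare is at most $n+\lceil zn\rceil$.

On the other hand, we can give the shared machines to jobs with $\theta=0$ and send all jobs with $\theta>0$ to their personal machines. This has expected welfare $2zn-O(\sqrt n)+(1-z^2)n$. Letting $n\to\infty$ shows that the ratio is at least $(1+2z-z^2)/(1+z)$. At $z=\sqrt2-1$ this equals $4-2\sqrt2$.
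\end{proof}

\section{A Reduction to Truthfulness with Money}\label{sec:reduction}

Let $M$ be a truthful-in-expectation mechanism with money, and consider Algorithm~\ref{alg:main}. If $M$ is universally truthful, we first draw its random seed and apply the algorithm to the resulting deterministic mechanism.

\begin{algorithm}
\caption{Mechanism without Money Derived from $M$}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Bids $b_1,\dots,b_n$.
\STATE Draw $r_1,\dots,r_n$ independently and uniformly from $(0,1]$.
\STATE Run $M$ on $(r_1b_1,\dots,r_nb_n)$ to obtain an outcome $\omega$. Collect no payments.
\FORALL{agents $i$}
\STATE Let $u_i(s)$ be the expected utility in $M$ of an agent who has and bids the valuation $sb_i$, against the bids $(r_kb_k)_{k\ne i}$.
\STATE Using a fresh coin, keep $i$ with probability $u_i(r_i)/(r_i\,u_i(1))$, or $0$ if $u_i(1)=0$.
\ENDFOR
\RETURN $\omega$, excluding the agents who are not kept or who fail inspection.
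\end{algorithmic}
\end{algorithm}

\subsection{Menus and Utility Curves}

Fix an agent $i$, the other agents' bids and their scales $r_k$. We drop these from the notation, and write $X(w)$ and $p(w)$ for the lottery and the payment when $i$ submits $w$ to $M$.

A \emph{menu} is a set of pairs $(X,p)$ with $p\ge0$. Every menu contains a null entry, which has price $0$ and value $0$ under all valuations. Let $\M$ be the menu consisting of the null entry and all pairs $(X(w),p(w))$ with $w\in\V_i$. The \emph{curve} of a valuation $w$ on a menu $\N$ is
\[
g_{w,\N}(s)=\sup_{(X,p)\in\N}\Bigl(w[X]-\frac ps\Bigr),\qquad s\in(0,1].
\]
Curves are nonnegative, bounded and nondecreasing. We abbreviate $g_w=g_{w,\M}$. Since $M$ is truthful and its utilities are nonnegative, the entry $(X(sw),p(sw))$ attains $g_w(s)$. Thus, if $i$ bids $b$, then $u_i(s)=s\,g_b(s)$. When $r_i=s$ she is kept with probability
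\[
q_b(s)=\frac{g_b(s)}{g_b(1)}\in[0,1],
\]
where $q_b=0$ if $g_b(1)=0$.

For a probability measure $\mu$ on $(0,1]$ and a nonnegative nondecreasing function $g$, define
\[
\Phi_\mu(g)=\frac{g(1)}2+\frac1{2g(1)}\int g^2\,d\mu ,
\]
with $\Phi_\mu(g)=0$ if $g(1)=0$. We write $\Phi$ when $\mu$ is uniform. We will see that $\Phi(g_v)$ is the utility of a truthful agent with valuation $v$.

\begin{lemma}\label{lem:curve}
Let $g=g_{w,\N}$, and let $h(s)=s\,g(s)$ with $h(0)=0$.
\begin{enumerate}
\item The function $h$ is convex, nondecreasing and Lipschitz on $[0,1]$. If it is differentiable at $s\in(0,1)$ and $(X,p)\in\N$ attains $g(s)$, then $h'(s)=w[X]$.
\item If $g(1)>0$, then $\displaystyle\int_0^1\frac{g(s)}{g(1)}\,h'(s)\,ds=\Phi(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[0,1]$, the function $h$ is the supremum of the lines $s\mapsto s\,w[X]-p$, whose slopes lie in $[0,\max_\omega w(\omega)]$. An entry that attains $g(s)$ gives a supporting line at $s$. This proves the first part.

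The function $s\,g(s)^2=h(s)^2/s$ is absolutely continuous on $[\delta,1]$ for every $\delta>0$, with derivative $2gh'-g^2$. It tends to $0$ as $s\to0$, because $g$ is bounded. Hence $2\int_0^1gh'=g(1)^2+\int_0^1g^2$. Dividing by $2g(1)$ gives the second part.
\end{proof}

\subsection{Truthfulness}

The next lemma is the scoring rule inequality.

\begin{lemma}\label{lem:score}
Let $f$ and $G$ be nonnegative and nondecreasing, with $0<f(1)\le G(1)$. For every probability measure $\mu$ on $(0,1]$,
\[
\Phi_\mu(f)+\int\frac{f}{f(1)}\,(G-f)\,d\mu\ \le\ \Phi_\mu(G).
\]
\end{lemma}

\begin{proof}
Let $t=f(1)$, $T=G(1)$, $y=f/t$ and $Y=G/T$. We take norms and inner products in $L^2(\mu)$. Then $\Phi_\mu(f)=\frac t2(1+\|y\|^2)$ and $\Phi_\mu(G)=\frac T2(1+\|Y\|^2)$. The left side of the claim equals
\[
\frac t2\bigl(1-\|y\|^2\bigr)+T\langle y,Y\rangle .
\]
Since $\|y\|\le1$ and $t\le T$, this is at most
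\[
\frac T2\bigl(1-\|y\|^2+2\langle y,Y\rangle\bigr)=\Phi_\mu(G)-\frac T2\,\|Y-y\|^2.\qedhere
\]
\end{proof}

So an agent gains nothing by distorting the shape of her curve, provided that its endpoint is not inflated. A false bid $b$ may well have $g_b(1)>g_v(1)$. We handle this by passing to the part of the menu on which $b$ does not overbid.

\begin{lemma}\label{lem:main}
Let $v,b\in\V_i$, and let $P=\{s\in(0,1]: b[X(sb)]\le v[X(sb)]\}$. Then
\begin{equation}\label{eq:main}
\int_Pq_b(s)\,v[X(sb)]\,ds\ \le\ \Phi(g_v),
\end{equation}
with equality if $b=v$.
\end{lemma}

\begin{proof}
If $b=v$, then $P=(0,1]$, and equality follows from Lemma~\ref{lem:curve}. (Both sides vanish if $g_v(1)=0$.)

For general $b$, consider the menu $\N=\{(X,p)\in\M: b[X]\le v[X]\}$. Put $f=g_{b,\N}$, $G=g_v$ and $h(s)=sf(s)$. We have $f\le g_b$ because $\N\subseteq\M$, and $f\le G$ by the definition of $\N$. For $s\in P$, the entry $(X(sb),p(sb))$ attains $g_b(s)$ and belongs to $\N$. It therefore also attains $f(s)$, and $f(s)=g_b(s)$.

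If $f(1)=0$, then $q_b$ vanishes on $P$ and we are done. Otherwise, for every $s\in P$,
\[
q_b(s)=\frac{f(s)}{g_b(1)}\le\frac{f(s)}{f(1)}.
\]
Also $f(s)=b[X(sb)]-p(sb)/s$, while $G(s)\ge v[X(sb)]-p(sb)/s$. Subtracting gives
\begin{equation}\label{eq:diff}
0\le v[X(sb)]-b[X(sb)]\le G(s)-f(s)\qquad\text{for }s\in P.
\end{equation}
By Lemma~\ref{lem:curve}, $b[X(sb)]=h'(s)$ for almost every $s\in P$. So $v[X(sb)]\le h'(s)+G(s)-f(s)$ almost everywhere on $P$. The right side of this bound is nonnegative almost everywhere on $(0,1]$, so we may extend the integral to the whole interval:
\[
\int_Pq_b(s)\,v[X(sb)]\,ds\ \le\ \int_0^1\frac f{f(1)}\,(h'+G-f)\,ds\ =\ \Phi(f)+\int_0^1\frac f{f(1)}\,(G-f)\,ds .
\]
The equality is the second part of Lemma~\ref{lem:curve}. By Lemma~\ref{lem:score}, the last expression is at most $\Phi(G)$.
\end{proof}

\begin{lemma}\label{lem:truthful}
Algorithm~\ref{alg:main} is truthful in expectation under strict verification. If $M$ is universally truthful, it is truthful in expectation under forfeiture.
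\end{lemma}

\begin{proof}
Let agent $i$ have valuation $v$ and bid $b$. Given the other scales, the truthful bid earns $\Phi(g_v)$, by Lemma~\ref{lem:main}.

Suppose that $M$ is universally truthful, and fix its seed as well. Then $X(sb)$ is a single outcome, and $P$ is exactly the set of scales at which $i$ would pass inspection. Her expected utility is the left side of \eqref{eq:main}. Averaging over the seed and the other scales proves the second claim.

For general $M$, suppose that $b$ fails inspection with probability zero. For almost every vector of scales, either $q_b(r_i)=0$ or every outcome in the support of $X(r_ib)$ passes. In the latter case $r_i\in P$. So her expected utility is the average of the left side of \eqref{eq:main} over the other scales, and the first claim follows.
\end{proof}

\subsection{Approximation}

\begin{lemma}\label{lem:approx}
If $M$ is $\alpha$-approximate, then Algorithm~\ref{alg:main} is $4\alpha$-approximate.
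\end{lemma}

\begin{proof}
Let all bids be truthful. Fix $i$, the other scales, and the seed if there is one. With $h(s)=s\,g_{v_i}(s)$, the utility of agent $i$ is
\[
\Phi(g_{v_i})\ \ge\ \frac{h(1)}2\ =\ \frac12\int_0^1h'(s)\,ds\ =\ \frac12\int_0^1v_i[X(sv_i)]\,ds .
\]
Thus every agent retains at least half of her expected value for the outcome $\omega$ of step~2. Let $\omega^*$ be optimal for $v$. Since $M$ is $\alpha$-approximate on every scaled profile,
\begin{equation}\label{eq:half}
\Ex\sum_iv_i(\omega)\ \ge\ \Ex\sum_ir_iv_i(\omega)\ \ge\ \frac1\alpha\,\Ex\sum_ir_iv_i(\omega^*)\ =\ \frac{\OPT(v)}{2\alpha}.
\end{equation}
The two factors of $2$ give the lemma.
\end{proof}

Lemmas~\ref{lem:truthful} and~\ref{lem:approx} together prove our main theorem.

\begin{theorem}\label{thm:main}
Suppose that a welfare problem with scaling and exclusion has an $\alpha$-approximate truthful-in-expectation mechanism with money. Then it has a $4\alpha$-approximate mechanism without money that is truthful in expectation under strict verification. If the mechanism with money is universally truthful, then forfeiture suffices.
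\end{theorem}

VCG is deterministic, truthful and optimal. Moreover, any domain can be enlarged to one that is closed under scaling.

\begin{corollary}\label{cor:vcg}
Every welfare problem with exclusion has a $4$-approximate mechanism without money that is truthful in expectation under forfeiture. This includes the GAP with private values and combinatorial auctions with arbitrary valuations.
\end{corollary}

\section{Polynomial-Time Mechanisms}\label{sec:poly}

Algorithm~\ref{alg:main} draws real numbers. Simply rounding them would destroy exact truthfulness, so we give a discrete version with a corrected keep probability. An \emph{evaluation} of $M$ on a profile returns an outcome drawn from $M$, together with each agent's expected reported value and expected payment. For a universally truthful $M$ with a fixed seed, this is just one run.

\subsection{Finitely Many Scales}

\begin{theorem}\label{thm:finite}
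For every $\epsilon\in(0,1)$, Theorem~\ref{thm:main} holds with ratio $4\alpha/(1-\epsilon)$ for a mechanism that uses $2n+1$ evaluations of $M$ and scales of $O(\log(\alpha n/\epsilon))$ bits.
\end{theorem}

\begin{proof}
Let $N$ be the smallest power of two with $N\ge2\alpha n/\epsilon$. Draw the scales from the uniform distribution $\mu$ on $\{1/N,\dots,N/N\}$. For a curve $g$, write $g_k=g(k/N)$ and $g_0=0$. If $g_N>0$, define
\[
c_k(g)=\frac{(k+1)\,g_k^2-(k-1)\,g_{k-1}^2}{2g_N}\ \ge\ 0 .
\]
The numerator is $g_k^2+\bigl(k\,g_k^2-(k-1)\,g_{k-1}^2\bigr)$, so telescoping gives
\begin{equation}\label{eq:telescope}
\frac1N\sum_{k=1}^Nc_k(g)=\Phi_\mu(g).
\end{equation}

Fix an agent with bid $b$, and the other scales. Let $g=g_b$, $X_k=X(kb/N)$ and $a_k=b[X_k]$, so that $a_k\ge g_k$. When her scale is $k/N$, we keep her with probability $q_k=c_k(g)/a_k$, or with probability $q_k=0$ if $g_k=0$. Besides the main run, this takes two evaluations per agent, for $g_{k-1}$ and $g_N$.

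The convex function $s\,g(s)$ has a supporting line of slope $a_k$ at $k/N$. Therefore
\begin{equation}\label{eq:slopes}
a_k\ \ge\ k\,g_k-(k-1)\,g_{k-1},\qquad\text{and}\qquad a_k\ \le\ (k+1)\,g_{k+1}-k\,g_k\ \text{ if }k<N .
\end{equation}
The first inequality, together with $2g_kg_{k-1}\le g_k^2+g_{k-1}^2$, gives $2g_ka_k\ge(k+1)g_k^2-(k-1)g_{k-1}^2$. Hence $q_k\le g_k/g_N\le1$ whenever $g_k>0$. By \eqref{eq:telescope}, the truthful bid $v$ earns $\Phi_\mu(g_v)$.

We next prove the discrete form of \eqref{eq:main}. Define $P$, $f$ and $G$ as in Lemma~\ref{lem:main}. If $f_N=0$, then $q_k=0$ for all $k/N\in P$ and there is nothing to prove. Otherwise, take $k/N\in P$ with $g_k>0$. We have $f_k=g_k$, $f_{k-1}\le g_{k-1}$ and $f_N\le g_N$. So $c_k(g)\le c_k(f)$ and $q_k\le f_k/f_N$. By \eqref{eq:diff},
\[
q_k\,v[X_k]=c_k(g)+q_k\bigl(v[X_k]-b[X_k]\bigr)\ \le\ c_k(f)+\frac{f_k}{f_N}\,(G_k-f_k).
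\]
The right side is nonnegative for every $k$. Averaging over $k$, and applying \eqref{eq:telescope} and Lemma~\ref{lem:score}, we get
\[
\frac1N\sum_{k:\,k/N\in P}q_k\,v[X_k]\ \le\ \Phi_\mu(G).
\]
Truthfulness now follows exactly as in Lemma~\ref{lem:truthful}.

Finally, let all bids be truthful. Summing the second inequality of \eqref{eq:slopes} gives $Ng_N\ge\sum_{k<N}a_k$. Also $a_N$ is at most the optimal welfare $\OPT$. So the agent earns at least
\[
\frac{g_N}2\ \ge\ \frac12\Bigl(\frac1N\sum_{k=1}^Na_k-\frac{\OPT}N\Bigr).
\]
The scales have mean at least $1/2$, so the lower bound of \eqref{eq:half} still holds. The welfare is therefore at least $\frac12\bigl(\frac1{2\alpha}-\frac nN\bigr)\OPT\ge\frac{1-\epsilon}{4\alpha}\OPT$.
\end{proof}

For rational inputs and evaluations the keep probabilities are rational. Each of the coins can be flipped exactly with an expected constant number of fair bits, and polynomial time below means expected polynomial time.

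\subsection{The Generalized Assignment Problem}

We use the following result of Lavi and Swamy \cite{LS}. Consider a packing LP, solvable in polynomial time, with linear valuations. Suppose that a polynomial-time algorithm finds, for each objective, an integral solution worth at least $1/\beta$ of the LP optimum. Then there is a polynomial-time truthful-in-expectation mechanism whose expected allocation is $1/\beta$ times an optimal LP solution. Its expected payments are $1/\beta$ times the fractional VCG payments. Such a mechanism can be evaluated in polynomial time.

For the standard relaxation of the GAP, after deleting the pairs in which the job alone exceeds the machine's capacity, one can take $\beta=2$ \cite{ST,CK}. Theorem~\ref{thm:finite} gives the following.

\begin{corollary}\label{cor:gap}
For every $\epsilon>0$, the GAP with private values has a polynomial-time $(8+\epsilon)$-approximate mechanism without money that is truthful in expectation under strict verification. This remains true if each agent owns several jobs and values them additively.
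\end{corollary}

Forfeiture suffices here too if a little more inspection is allowed. Check every job--machine pair in the support of the LP solution, and exclude each agent who overbid on one of her pairs. An agent then earns something only at scales in $P$, so the discrete form of \eqref{eq:main} bounds her utility. With $n$ jobs and $m$ machines, a basic LP solution has at most $n+m$ such pairs.

\subsection{Combinatorial Auctions}

As in \cite{FKV}, a bid is a valuation to which the mechanism has query access. Value and demand queries to $sb_i$ reduce to the same queries to $b_i$, by rescaling answers or prices. Our reduction therefore preserves polynomial time in this model.

Assadi, Kesselheim and Singla \cite{AKS} give polynomial-time universally truthful mechanisms with money for auctions of $m$ goods. The ratios are $O((\log\log m)^2)$ for XOS bidders, which include submodular ones, and $O((\log\log m)^3)$ for subadditive bidders. For general bidders and $B$ copies of each good, the LP-based mechanism of \cite{LS} has ratio $O(m^{1/(B+1)})$. All these classes are closed under scaling, so Theorem~\ref{thm:finite} applies.

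\begin{corollary}\label{cor:ca}
With value and demand queries, there are polynomial-time truthful-in-expectation mechanisms without money with the following ratios:
\begin{enumerate}
\item $O((\log\log m)^2)$ for XOS bidders and $O((\log\log m)^3)$ for subadditive bidders, under forfeiture;
\item $O(m^{1/(B+1)})$ for general bidders and $B$ copies of each good, under strict verification. This is a constant when $B\ge\log m$.
\end{enumerate}
\end{corollary}

Two questions remain. The first is the exact cost of replacing money by verification, which lies between $4-2\sqrt2$ and $4$. The second is whether forfeiture on the realized outcome alone suffices for an efficient reduction from mechanisms that are only truthful in expectation.

\appendix
\section{Sampling Access to the Mechanism}\label{app:sampling}

For a general truthful-in-expectation mechanism, expected utilities may be hard to compute. We show that samples of its outcomes are enough, and that its payments are not needed at all. In this appendix we allow uniform random real numbers. We also assume that a favorite outcome of each bid can be found; in an auction, this is the grand bundle.

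We use the Bernoulli race of \cite{DHKN} and the following result of Huber \cite{Huber}. Given $C>1$, $\eta\in(0,1)$ and a coin of unknown bias $\pi$ with $C\pi\le1-\eta$, one can simulate a coin of bias exactly $C\pi$ with $O(C/\eta)$ flips in expectation.

\begin{proposition}
Let $M$ be $\alpha$-approximate and truthful in expectation, and let $\delta\in(0,1)$. There is a $4\alpha/(1-\delta)^2$-approximate mechanism without money, truthful in expectation under strict verification, that samples $O(n^2/\delta^2)$ outcomes of $M$ in expectation.
\end{proposition}

\begin{proof}
Define $M'$ as follows. With probability $1-\delta$, run $M$. Otherwise pick an agent uniformly at random, carry out her favorite outcome for free, and exclude everyone else. Then $M'$ is truthful in expectation and $\alpha/(1-\delta)$-approximate.

We run Algorithm~\ref{alg:main} on $M'$, with every keep probability multiplied by $\lambda=1-\delta$. This multiplies all utilities by $\lambda$, so truthfulness and the stated ratio follow from Theorem~\ref{thm:main}. It remains to flip a coin of bias $\lambda g(r)/g(1)$, where $r$ is the agent's scale and $g$ is the curve of her bid $b$ in $M'$.

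Let $A=\max_\omega b(\omega)$. If $A=0$, the agent is excluded. Otherwise $g(s)\ge\delta A/n$ for all $s$. By Lemma~\ref{lem:curve},
\[
g(s)=\frac1s\int_0^sb[X(\sigma b)]\,d\sigma .
\]
So one sample gives a coin of bias $g(s)/A$. Draw $\sigma$ uniformly from $(0,s]$, sample $\omega$ from $X(\sigma b)$, and report heads with probability $b(\omega)/A$.

Now repeat the following round until heads appears: flip the coin for $s=r$ with probability $\lambda/(1+\lambda)$, and the coin for $s=1$ otherwise. This takes at most $n/\delta$ rounds in expectation. The last round uses the first of the two coins with probability
\[
\pi=\frac{\lambda g(r)}{\lambda g(r)+g(1)}\le\frac\lambda{1+\lambda}.
\]
In particular $2\pi\le1-\delta/2$, so Huber's result gives a coin of bias $2\pi$ from $O(1/\delta)$ such races in expectation.

Finally, draw $K\ge1$ with $\Pr[K=k]=2^{-k}$. Keep the agent if $K$ independent coins of bias $2\pi$ all show heads. This happens with probability
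\[
\sum_{k\ge1}\pi^k=\frac\pi{1-\pi}=\frac{\lambda g(r)}{g(1)},
\]
as required. Since $\Ex[K]=2$, Wald's identity bounds the expected number of samples by $O(n/\delta^2)$ per agent.
\end{proof}

\end{document}
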